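\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\title{Ehrhart Polynomials Are Hard to Classify}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A central problem of Ehrhart theory is to describe the polynomials that occur
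  as Ehrhart polynomials of lattice polytopes. For polygons the answer is a short
  list of linear inequalities. We prove that in each fixed dimension $d\ge 27$,
  recognizing Ehrhart polynomials is NP-hard under zero-error randomized
  reductions. Hence they have no characterization by efficiently verifiable
  conditions, unless $\NP=\coNP$. We also prove that every recursively enumerable
  set is a coordinate projection of the set of $h^*$-vectors in a rational
  polyhedron. It follows that in every sufficiently large dimension, no algorithm
  decides whether given linear inequalities on the $h^*$-vector imply another
  one. Both proofs start from the vanishing theorem for spanning polytopes, which
  lets us read the arithmetic of a finite abelian group from the $h^*$-vector.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Basics of Ehrhart theory}

Let $P\subseteq\R^d$ be a $d$-dimensional \emph{lattice polytope}, that is, a
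polytope with vertices in $\Z^d$. By \cite{Ehr62}, the number $|kP\cap\Z^d|$
depends polynomially on $k\in\Z_{\ge0}$. This \emph{Ehrhart polynomial} is usually
recorded by writing
\[
  \sum_{k\ge0}|kP\cap\Z^d|\,t^k=\frac{h^*_P(t)}{(1-t)^{d+1}},
  \qquad h^*_P(t)=h^*_0+h^*_1t+\dots+h^*_dt^d .
\]
The entries of the \emph{$h^*$-vector} $(h^*_0,\dots,h^*_d)$ are nonnegative
integers \cite{Sta80a}. The degree of $h^*_P$ is called the \emph{degree} of $P$.
With $\Vol$ denoting the normalized volume, one has
\begin{equation}\label{eq:basic}
  h^*_0=1,\qquad h^*_1=|P\cap\Z^d|-d-1,\qquad h^*_0+\dots+h^*_d=\Vol(P).
\end{equation}
Passing to a lattice pyramid raises the dimension by one and preserves $h^*_P$.
The book \cite{BR15} contains proofs of these facts.

\subsection{The classification problem}

\begin{defn}
  We write $\Hm_d\subseteq\Z^{d+1}$ for the set of $h^*$-vectors of
  $d$-dimensional lattice polytopes. The \emph{recognition problem in dimension
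  $d$} asks whether a given integer vector, written in binary, lies in $\Hm_d$.
\end{defn}

For fixed $d$, the $h^*$-vector and the coefficients of the Ehrhart polynomial
differ by a fixed invertible linear map. To describe $\Hm_d$ is therefore the same
as to classify the Ehrhart polynomials of degree $d$.

\begin{ex}\label{ex:scott}
  By Scott's theorem \cite{Sco76}, a vector $(1,h_1,h_2)$ of nonnegative integers
  lies in $\Hm_2$ if and only if
  \[
    h_2=0,\qquad\text{or}\qquad 1\le h_2\le h_1\le 3h_2+3,
    \qquad\text{or}\qquad (h_1,h_2)=(7,1).
  \]
  Dropping the condition $h_2\le h_1$ gives the $h^*$-polynomials of degree at most
  two in arbitrary dimension \cite{HT09,Tre10}.
\end{ex}

No complete description of $\Hm_d$ is known for any $d\ge3$. Work on the problem
has followed two lines. One is the search for necessary conditions, such as the
inequalities of Stanley \cite{Sta91}, Hibi \cite{Hib94} and Stapledon
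\cite{Stap16}. The other is the classification in special cases, for instance for
small volume \cite{HHN11} or for few nonzero coefficients \cite{BH13,Tsu26}. A model
for the desired answer is the $g$-theorem \cite{BL81,Sta80b}, which describes the
$h$-vectors of simplicial polytopes by explicit numerical conditions.

\subsection{Our main results}

We show that an answer of this kind should not be expected in Ehrhart theory. We
use the following problem.

\begin{quote}
  \textsc{Balanced Partition}. Given integers $b_1,\dots,b_{2k}$, is there a set
  $I\subseteq\{1,\dots,2k\}$ with $|I|=k$ and $\sum_{i\in I}b_i=0$?
\end{quote}

It is NP-complete. Indeed, splitting positive integers $s_1,\dots,s_{2k}$ into two
parts of equal size and equal sum is NP-complete \cite[Problem~SP12]{GJ79}, and this
is the case $b_i=2ks_i-\sum_js_j$.

\begin{thm}\label{thm:hard}
  There is a randomized algorithm with polynomial expected running time which turns
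  an instance of \textsc{Balanced Partition} into a polynomial $h\in\Z[t]$ of degree
  $14$, such that the following holds for every possible output.
  \begin{enumerate}
  \item If the instance has a solution, then $h$ is the $h^*$-polynomial of a
    lattice polytope of dimension $27$.
  \item If the instance has no solution, then $h$ is not the $h^*$-polynomial of a
    lattice polytope of any dimension.
  \end{enumerate}
  In particular, for each fixed $d\ge27$ the recognition problem in dimension $d$ is
  NP-hard under zero-error randomized reductions.
\end{thm}

Randomness is used only to find primes in short intervals. Our second result has
consequences that need no hypothesis from complexity theory.

\begin{thm}\label{thm:univ}
  Let $S\subseteq\Z_{>0}^n$ be recursively enumerable. There are indices
  $i_1,\dots,i_n$ such that for every sufficiently large $d$ there is a rational
  polyhedron $Q\subseteq\R^{d+1}$ with
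  \[
    S=\{(h_{i_1},\dots,h_{i_n}) : h\in\Hm_d\cap Q\}.
  \]
\end{thm}

\subsection{Motivation from spanning polytopes}

A lattice polytope is \emph{spanning} if its lattice points affinely generate the
ambient lattice. Any lattice polytope $P$ becomes a spanning polytope $\tilde P$
when it is viewed in the lattice generated by its lattice points. Hofscheier,
Katth\"an and Nill proved that the $h^*$-vector of a spanning polytope has no
internal zeros \cite{HKN18}, extending a result of Blekherman, Smith and Velasco
\cite{BSV16}. They asked for stronger inequalities, and found some in \cite{HKN17}.
Their theorem also restricts arbitrary polytopes, because a vanishing coefficient
of $h^*_P$ bounds the degree of $\tilde P$. Balletti and Higashitani \cite{BH18} used
this to extend Scott's upper bound to all polytopes with $h^*_3=0$.

We use the same principle to find the limits of such results. The difficulty in
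Theorems~\ref{thm:hard} and~\ref{thm:univ} is that one must control \emph{all}
polytopes with a given $h^*$-vector. The condition $h^*_2=0$ reduces these to a
list of segment lengths and a finite abelian group. Further gaps in the $h^*$-vector
single out subgroups. We then trade the order of one subgroup against the segment
lengths, so that the $h^*$-vector prescribes this order only approximately. Deciding
whether such a vector occurs becomes a question about the divisors of a given integer.

Several ideas come from earlier work. The decomposition of $h^*_P$ by cosets of the
spanned lattice is taken from \cite{HKN18}. For simplices, the description by finite
subgroups of a torus is standard, see \cite{BH13}, and gaps were used to produce
subgroups in \cite{Hig18}. The hardness of finding a divisor in a given interval is
attributed to Alon and Kilian in \cite[Chapter~2]{AB09}. We need a variant for sums
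of divisors, which we prove. The complexity of classification problems has been
studied for $f$-vectors of polytopes by Sj\"oberg and Ziegler \cite{SZ19} and by Nevo
\cite{Nev20}. Nguyen and Pak \cite{NP21} proved hardness results in fixed dimension
for translates and dilates of a rational polytope which is part of the input. We know
of no earlier hardness result for the recognition of Ehrhart polynomials.

The polytopes we construct are not spanning. We do not know whether the two theorems
remain true within the class of spanning polytopes. We have not optimized the number
$27$, and the dimensions $3\le d\le26$ remain open.

\subsection{Organization of the paper}

Sections~\ref{sec:app1} and~\ref{sec:app2} draw the consequences for the
classification problem and for linear inequalities. In Section~\ref{sec:prisms} we
describe the polytopes with $h^*_2=0$ and deduce the main theorems from two
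Ehrhart-theoretic statements, Theorems~\ref{thm:div} and~\ref{thm:mult}. These are
proved in Section~\ref{sec:proofs}.

\section{Application 1: No good characterization of Ehrhart polynomials}
\label{sec:app1}

A list of necessary and sufficient conditions should at least provide a short reason
why a given vector is \emph{not} an $h^*$-vector, namely a condition that it violates.
In the language of complexity theory, it should place the recognition problem in
$\coNP$. We refer to \cite{AB09} for the complexity classes used here.

\begin{cor}\label{cor:nogood}
  Fix $d\ge27$.
  \begin{enumerate}
  \item If the recognition problem in dimension $d$ lies in $\coNP$, then
    $\NP=\coNP$.
  \item If it can be solved in polynomial time, then $\NP=\ZPP$.
  \item If the gap after a prime $p$ is bounded by a polynomial in $\log p$, as
    Cram\'er's conjecture predicts, then it is NP-hard under deterministic many-one
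    reductions.
  \end{enumerate}
  The same holds for the recognition of $h^*$-polynomials of degree $14$ when the
  dimension is not prescribed.
\end{cor}

\begin{proof}
  By taking lattice pyramids, we see that the output of Theorem~\ref{thm:hard} lies
  in $\Hm_d$ exactly when the instance has a solution. This gives (2).

  The algorithm, described in Section~\ref{subsec:general}, chooses one prime from
  each of $2k$ explicit intervals and is otherwise deterministic. Primality can be
  tested in polynomial time \cite{AKS04}. Under the hypothesis of (1), the primes and
  a certificate for $h\notin\Hm_d$ therefore certify that the instance has no
  solution. So an NP-complete problem lies in $\coNP$. Under the hypothesis of (3),
  the first prime in each interval can be found by scanning.
\end{proof}

\begin{rem}
  Suppose that $\NP\ne\coNP$ and $d\ge27$. Then $\Hm_d$ is not described by any finite
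  Boolean combination of inequalities and congruences between expressions built from
  polynomials, integer division, greatest common divisors and Macaulay pseudopowers.
  This covers the conditions in Example~\ref{ex:scott} and those of the $g$-theorem.
  It does not help to add conditions that can be checked in polynomial time from the
  prime factorizations of such expressions, since a factorization can be included in
  a certificate.
\end{rem}

\section{Application 2: Undecidable inequalities}
\label{sec:app2}

Many theorems on the $h^*$-vectors of general lattice polytopes have the following
form.

\begin{defn}
  A \emph{conditional linear inequality} is a statement
  \[
    \ell_1(h)\ge0,\ \dots,\ \ell_q(h)\ge0\quad\Longrightarrow\quad\ell(h)\ge0,
  \]
  where $\ell_1,\dots,\ell_q,\ell$ are affine functions on $\R^{d+1}$ with integer
  coefficients. It is \emph{valid} if it holds for all $h\in\Hm_d$.
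\end{defn}

\begin{ex}
  Hibi's lower bound theorem \cite{Hib94} says that $h_d\ge1$ implies $h_i\ge h_1$ for
  $1\le i<d$. Stanley's inequalities \cite{Sta91} say that $h_s\ge1$ and
  $h_{s+1}=\dots=h_d=0$ imply $h_0+\dots+h_i\le h_{s-i}+\dots+h_s$. By \cite{BH18}, the
  conditions $h_3=0$ and $h_2\ge2$ imply $h_1\le3h_2+3$.
\end{ex}

For $d=2$, Example~\ref{ex:scott} reduces validity to integer linear programming. In
high dimension, the valid statements cannot even be listed.

\begin{cor}\label{cor:undec}
  For every sufficiently large fixed $d$, the set of valid conditional linear
  inequalities in dimension $d$ is not recursively enumerable. In particular, validity
  is undecidable.
\end{cor}

\begin{proof}
  Choose a recursively enumerable set $S\subseteq\Z_{>0}$ whose complement is not
  recursively enumerable. Let $i=i_1$ and $Q$ be as in Theorem~\ref{thm:univ}. For
  $a\in\Z_{>0}$, the statement
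  \[
    h\in Q,\ h_i\ge a\quad\Longrightarrow\quad h_i\ge a+1
  \]
  is valid if and only if $a\notin S$.
\end{proof}

\begin{rem}
  Thus every sound, recursively axiomatized proof system misses some valid conditional
  linear inequality in dimension $d$. This resembles the theorem of Hatami and Norine
  on homomorphism densities of graphs \cite{HN11}. Their theorem concerns inequalities
  without hypotheses, about which we make no claim here.
\end{rem}

\section{Ehrhart Theory and Refined Lawrence Prisms}
\label{sec:prisms}

\subsection{Refined Lawrence prisms}

Let $m_1,\dots,m_d$ be nonnegative integers with sum $m>0$. Consider the cone
\[
  C=\Big\{(x_1,\dots,x_d,y)\in\R^{d+1} : x_1,\dots,x_d\ge0,\
  0\le y\le\sum_{i=1}^d m_ix_i\Big\},
\]
and call $x_1+\dots+x_d$ the \emph{height} of a point. The slice of $C$ at height one
is the Cayley polytope of the segments $[0,m_1],\dots,[0,m_d]$. With respect to
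$\Z^{d+1}$ it is a $d$-dimensional lattice polytope of normalized volume $m$, the
\emph{Lawrence prism} with \emph{lengths} $m_1,\dots,m_d$.

\begin{defn}\label{def:refined}
  A \emph{refined Lawrence prism} is a Lawrence prism, regarded as a lattice polytope
  with respect to a lattice $\Lambda\supseteq\Z^{d+1}$ in $\R^{d+1}$ on which the height
  is integral. Its \emph{group} is the finite group $\Gamma=\Lambda/\Z^{d+1}$. For
  $\gamma\in\Gamma$, let
  $(\beta_1(\gamma),\dots,\beta_d(\gamma),\theta(\gamma))$ be the representative in
  $[0,1)^{d+1}$, and put
  \[
    e(\gamma)=\sum_{i=1}^d\beta_i(\gamma),\qquad
    \nu(\gamma)=\sum_{i=1}^d m_i\beta_i(\gamma),\qquad
    a(\gamma)=\lfloor\nu(\gamma)-\theta(\gamma)\rfloor+1 .
  \]
\end{defn}

Modulo $\Z$, the maps $\beta_i$ and $\theta$ are \emph{characters} of $\Gamma$, that is,
homomorphisms to $\R/\Z$. The number $e(\gamma)$ is an integer. Since
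$-1<\nu(\gamma)-\theta(\gamma)<m$, we have $0\le a(\gamma)\le m$.

\begin{prop}\label{prop:formula}
  The $h^*$-polynomial of a refined Lawrence prism is $\sum_{\gamma\in\Gamma}h_\gamma(t)$,
  where
  \begin{equation}\label{eq:class}
    h_\gamma(t)=t^{e(\gamma)}\big(a(\gamma)+(m-a(\gamma))\,t\big).
  \end{equation}
  If $\mu(\gamma)$ denotes the lowest degree of a nonzero term of $h_\gamma$, then
  \begin{equation}\label{eq:subadd}
    \mu(\gamma+\gamma')\le\mu(\gamma)+\mu(\gamma').
  \end{equation}
\end{prop}

\begin{proof}
  A point of $C$ in the class $\gamma$ has $x_i=\beta_i(\gamma)+k_i$ with
  $k_i\in\Z_{\ge0}$. For given $k_1,\dots,k_d$ there are $a(\gamma)+\sum_im_ik_i$ choices
  of $y$. Counting these points by height gives
  \[
    \sum_{k\in\Z_{\ge0}^d}\Big(a(\gamma)+\sum_im_ik_i\Big)t^{e(\gamma)+k_1+\dots+k_d}
    =t^{e(\gamma)}\Big(\frac{a(\gamma)}{(1-t)^d}+\frac{mt}{(1-t)^{d+1}}\Big)
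    =\frac{h_\gamma(t)}{(1-t)^{d+1}} .
  \]
  Summing over $\Gamma$ proves the first claim. The formula also shows that $\mu(\gamma)$
  is the least height of a point of $C$ in the class $\gamma$. As $C$ is closed under
  addition, \eqref{eq:subadd} follows.
\end{proof}

We will repeatedly use that $h_\gamma(1)=m$, and that $h_\gamma$ is supported in one degree
or in two consecutive degrees.

\begin{prop}\label{prop:structure}
  Every lattice polytope $P$ with $h^*_2=0$ and $h^*_1\ge4$ is isomorphic to a refined
  Lawrence prism with $m=h^*_1+1$.
\end{prop}

\begin{proof}
  By \cite[Corollary~3.2]{HKN18}, the equality $h^*_i(P)=0$ implies that $\tilde P$ has
  degree at most $i-1$. For $i=2$ see also \cite[Proposition~6.6]{BSV16}. So $\tilde P$ has
  degree at most one. It has the same lattice points as $P$, hence
  $\Vol(\tilde P)=1+h^*_1(P)\ge5$ by \eqref{eq:basic}.

  By the classification of Batyrev and Nill \cite{BN07}, a lattice polytope of degree at
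  most one is a Lawrence prism or an iterated lattice pyramid over
  $\conv((0,0),(2,0),(0,2))$. The latter has normalized volume $4$. So $\tilde P$ is a
  Lawrence prism, and $P$ arises from it by refining the lattice.
\end{proof}

All the polytopes that we construct are of the following kind.

\begin{ex}\label{ex:paired}
  Let $\chi_1,\dots,\chi_l,\theta$ be characters of a finite abelian group $\Gamma$ whose
  kernels have trivial intersection. Choose \emph{weights}
  $\sigma_1,\dots,\sigma_l\in\Z_{\ge0}$ and a positive integer $m\ge2\sum_i\sigma_i$. Take
  the Lawrence prism of dimension $d=2l+1$ with lengths
  \[
    \sigma_1,\ \sigma_1,\ \dots,\ \sigma_l,\ \sigma_l,\ m-2\textstyle\sum_i\sigma_i .
  \]
  Embed $\Gamma$ in $(\R/\Z)^{d+1}$ by $(\chi_1,-\chi_1,\dots,\chi_l,-\chi_l,0,\theta)$, and
  let $\Lambda$ be its preimage in $\R^{d+1}$. If $\chi_i(\gamma)\ne0$, then the
  representatives of $\pm\chi_i(\gamma)$ in $[0,1)$ add up to $1$. So we obtain a refined
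  Lawrence prism with
  \[
    e(\gamma)=|\{i:\chi_i(\gamma)\ne0\}|,\qquad
    a(\gamma)=\sum_{i\,:\,\chi_i(\gamma)\ne0}\sigma_i+
    \begin{cases}1&\text{if }\theta(\gamma)=0,\\0&\text{otherwise.}\end{cases}
  \]
\end{ex}

\subsection{Two Ehrhart-theoretic results and the proofs of the main theorems}
\label{subsec:general}

Let $N,L,\Delta$ be integers with
\begin{equation}\label{eq:hyp}
  N\text{ odd},\qquad 1\le\Delta\le L-2,\qquad 12L\le N .
\end{equation}
Put
\[
  m=4N^3,\qquad W=24N^2\Delta,\qquad A=2N^2,\qquad A'=m(L+2\Delta),
\]
and define
\begin{equation}\label{eq:poly}
\begin{split}
  h_{N,L,\Delta}(t)={}&1+(m-1)t+(W+A)t^3+(W+A'-A)t^4\\
  &+\big((N+2)m+(3N-5)W-A'\big)t^5+(3N-3)(m-W)t^6\\
  &+4NW\,t^{13}+4N(m-W)t^{14}.
\end{split}
\end{equation}
Note that $2W\le m$ by \eqref{eq:hyp}, so this polynomial has degree $14$.

\begin{thm}\label{thm:div}
  Assume \eqref{eq:hyp}.
  \begin{enumerate}
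  \item If $N$ has a divisor $n$ with $|n-L|\le\Delta$, then $h_{N,L,\Delta}$ is the
    $h^*$-polynomial of a lattice polytope of dimension $27$.
  \item If $h_{N,L,\Delta}$ is the $h^*$-polynomial of a lattice polytope of any dimension,
    then there are positive divisors $D_1,\dots,D_q$ of $4N$, not necessarily distinct, with
    $q\le24$, and an integer $\rho$ with $|\rho|\le344\Delta$, such that
    \[
      D_1+\dots+D_q\equiv 2L+\rho\pmod N .
    \]
  \end{enumerate}
\end{thm}

The second result says that linear conditions can force some coefficients to be products of
others.

\begin{thm}\label{thm:mult}
  For every $r\ge1$ there are indices $K_1,\dots,K_r,E_1,\dots,E_r$ with the following
  property. For every sufficiently large $d$ there is a rational polyhedron
  $Q\subseteq\R^{d+1}$ such that
  \[
    \big\{(h_{E_j},h_{K_j},h_{E_j+K_j})_{j=1}^r : h\in\Hm_d\cap Q\big\}
    =\big\{(x_j,y_j,x_jy_j)_{j=1}^r : x_j,y_j\in\Z_{>0}\big\}.
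  \]
\end{thm}

We postpone both proofs to Section~\ref{sec:proofs} and first derive the main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
  Let $b_1,\dots,b_{2k}$ be an instance with $k\ge1$. Put $B=2k+\sum_i|b_i|$ and
  $b(I)=\sum_{i\in I}b_i$. Let $c$ be a sufficiently large even absolute constant. All
  constants implied by the $O$-notation are absolute and independent of $c$. Define integers
  \[
    T=c^2B^3,\qquad X=T^{12},\qquad
    y_i=X\Big(1+\frac{b_i}{T}+\frac{b_i^2}{2T^2}\Big).
  \]

  \emph{The algorithm.} For each $i$, choose a prime $p_i\in[y_i,y_i+y_i^{2/3}]$. The primes
  need not be distinct. By Ingham's theorem \cite{Ing37}, the number of primes in
  $[y,y+y^{2/3}]$ is asymptotic to $y^{2/3}/\log y$. So random sampling and the primality
  test of \cite{AKS04} find $p_i$ in expected polynomial time. Put
  \[
    N=p_1\cdots p_{2k},\qquad L=X^k,\qquad \Delta=\frac{L}{cT^2},
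  \]
  and output $h=h_{N,L,\Delta}$. All these numbers are integers with $O(k\log T)$ digits.

  For $I\subseteq\{1,\dots,2k\}$, let $n_I=\prod_{i\in I}p_i$. We have
  $\log(p_i/X)=b_i/T+O(|b_i|^3/T^3+T^{-4})$. Sum over $I$, exponentiate, and use
  $B^3/T^3=1/(c^2T^2)$. This gives
  \begin{equation}\label{eq:nI}
    \frac{n_I}{X^{|I|}}=1+\frac{b(I)}{T}+\frac{b(I)^2}{2T^2}+O\Big(\frac1{c^2T^2}\Big).
  \end{equation}
  In particular $n_I=X^{|I|}(1+O(1/c))$. Hence \eqref{eq:hyp} holds.

  \emph{Proof of} (1). If $|I|=k$ and $b(I)=0$, then \eqref{eq:nI} gives
  $|n_I-L|=O(\Delta/c)$, which is at most $\Delta$. Apply Theorem~\ref{thm:div}(1).

  \emph{Proof of} (2). Suppose that $h$ is an $h^*$-polynomial. We show that the instance
  has a solution. Take $D_1,\dots,D_q$ and $\rho$ from Theorem~\ref{thm:div}(2), and discard
  those $D_j$ that are multiples of $N$. Each remaining one has the form $u_jn_{I_j}$ with
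  $u_j\in\{1,2,4\}$ and $|I_j|<2k$. Their sum is $O(N/X)$, and $0<2L+\rho<3L<N$. So the
  congruence is an equality:
  \[
    \sum_ju_jn_{I_j}=2L+\rho .
  \]
  No term has $|I_j|>k$, since it would exceed $3L$. The terms with $|I_j|<k$ contribute
  $O(L/X)=O(\Delta)$. Dividing by $L$, we see that the $u_j$ with $|I_j|=k$ add up to
  $2+O(1/c)$, hence to $2$. Thus there are sets $I,J$ of size $k$, possibly equal, with
  \[
    n_I+n_J=2L+O(\Delta).
  \]
  Insert \eqref{eq:nI} and multiply by $2T^2/L$ to obtain
  \[
    2T\big(b(I)+b(J)\big)+b(I)^2+b(J)^2=O(1/c).
  \]
  The left side is an integer, so it is zero. Therefore $2T$ divides $b(I)^2+b(J)^2$, which
  is at most $2B^2<2T$. We conclude that $b(I)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
  By the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{Dav73}), there is an
  integer polynomial $f$ such that a vector $s\in\Z_{>0}^n$ lies in $S$ if and only if
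  $f(s,v)=0$ for some vector $v$ of positive integers. Build the monomials of $f$ one
  multiplication at a time, introducing three new variables for each multiplication. This
  replaces $f=0$ by linear equations together with equations $z_j=x_jy_j$ for
  $j=1,\dots,r$, all in positive integers, where the $3r$ variables $x_j,y_j,z_j$ are
  distinct. After adding dummy products, every variable of the system is one of these. Now
  apply Theorem~\ref{thm:mult}, and add the linear equations to the description of $Q$.
\end{proof}

\section{Proofs of Theorems \ref{thm:div} and \ref{thm:mult}}
\label{sec:proofs}

\subsection{Overview}

Formula \eqref{eq:class} can be written as
\[
  h_\gamma(t)=m\,t^{e(\gamma)+1}+a(\gamma)\,t^{e(\gamma)}(1-t).
\]
The first term depends only on $m$ and on the group. The second depends on the individual
lengths. In Section~\ref{subsec:hide} we use the second term to compensate for a change of
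the group. For the converse we must show that no polytope can compensate for much more. The
next lemma does this: a bound on one coset gives a bound on the group it generates.

\begin{lem}\label{lem:average}
  Consider a refined Lawrence prism, and subgroups $G\subseteq G'\subseteq\Gamma$ with
  $[G':G]=2$. Suppose that the average of $\min(a(\gamma),m-a(\gamma))$ over
  $\gamma\in G'\setminus G$ is at most $\lambda$. Then $a(\gamma)\le7\lambda+8$ for all
  $\gamma\in G'$.
\end{lem}

\begin{proof}
  Write $\|x\|$ for the distance from $x$ to $\Z$. Both $\nu(\gamma)$ and $m-\nu(\gamma)$ are
  at least $\sum_im_i\|\beta_i(\gamma)\|$, and $|a(\gamma)-\nu(\gamma)|\le1$. Hence
  \begin{equation}\label{eq:norm}
    \sum_im_i\|\beta_i(\gamma)\|\le\min(a(\gamma),m-a(\gamma))+1 .
  \end{equation}
  Let $I$ be the set of indices $i$ for which $\beta_i$ is not identically zero on $G'$. For
  $i\in I$, the function $\cos(2\pi\beta_i)$ has average $0$ on $G'$, and average $0$ or $1$
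  on $G$. So its average on $G'\setminus G$ is at most $0$. Since
  $1-\cos(2\pi x)\le2\pi\|x\|$, the average of $\|\beta_i\|$ on $G'\setminus G$ is at least
  $1/(2\pi)>1/7$.

  Averaging \eqref{eq:norm} over $G'\setminus G$ now gives $\sum_{i\in I}m_i\le7(\lambda+1)$.
  For $\gamma\in G'$ we conclude that
  $a(\gamma)\le\nu(\gamma)+1\le\sum_{i\in I}m_i+1\le7\lambda+8$.
\end{proof}

\subsection{Hiding a divisor}
\label{subsec:hide}

\begin{proof}[Proof of Theorem~\ref{thm:div}(1)]
  By \eqref{eq:hyp}, the divisor $n$ is odd and $3\le n\le N/2$.

  \emph{Choice of the weights.} The number $A'-mn=m(L+2\Delta-n)$ is even and lies between
  $m\Delta$ and $3m\Delta$. Define $\Psi$ and $\sigma_3$ by
  \begin{equation}\label{eq:psi}
    \Psi=\Big\lceil\frac{A'-mn}{N-n}\Big\rceil,\qquad (N-n)\Psi-2\sigma_3=A'-mn .
  \end{equation}
  As $N-n$ is even, $\sigma_3$ is an integer, and $0\le\sigma_3<N$. Moreover
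  \[
    4N^2\le\frac{m\Delta}{N}\le\Psi\le\frac{6m\Delta}{N}=W .
  \]
  Next, define integers $\Phi$ and $\sigma_2$ by
  \begin{equation}\label{eq:phi}
    \Phi=\Big\lceil\frac{A+\sigma_3}{n-1}\Big\rceil,\qquad (n-1)\Phi-\sigma_2-\sigma_3=A .
  \end{equation}
  Then $0\le\sigma_2<N$ and $2N\le\Phi\le3N^2$. Therefore the integers
  \[
    \sigma_1=\Phi-\sigma_2-\sigma_3,\qquad \sigma_4=\Psi-\Phi,\qquad \sigma_5=W-\Psi
  \]
  are nonnegative. Put $\sigma_6=\dots=\sigma_{13}=0$. The thirteen weights add up to $W$,
  and $2W\le m$.

  \emph{The polytope.} Let $\Gamma$ be cyclic of order $8N$, and write $\Gamma_q$ for its
  subgroup of order $q$. Choose characters $\chi_1,\dots,\chi_5$ with respective kernels
  \[
    \Gamma_1,\quad\Gamma_2,\quad\Gamma_4,\quad\Gamma_n,\quad\Gamma_N .
  \]
  Let $\chi_6=\dots=\chi_{13}$ have kernel $\Gamma_{4N}$, and let $\theta=\chi_1$.
  Example~\ref{ex:paired} gives a lattice polytope of dimension $27$. The zero class
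  contributes $1+(m-1)t$. Since $\Gamma_N\cap\Gamma_4=\{0\}$, the other classes are as
  follows.
  \[
  \renewcommand{\arraystretch}{1.2}
  \begin{array}{l|c|c|c}
    \text{classes }\gamma & \text{number} & e(\gamma) & a(\gamma)\\ \hline
    \Gamma_n\setminus\{0\} & n-1 & 3 & \Phi\\
    \Gamma_2\setminus\{0\} & 1 & 3 & W-\sigma_2-\sigma_3\\
    \Gamma_N\setminus\Gamma_n & N-n & 4 & \Psi\\
    \Gamma_4\setminus\Gamma_2 & 2 & 4 & W-\sigma_3\\
    \Gamma_{4N}\setminus(\Gamma_N\cup\Gamma_4) & 3N-3 & 5 & W\\
    \Gamma\setminus\Gamma_{4N} & 4N & 13 & W
  \end{array}
  \]
  By \eqref{eq:phi}, the values $a(\gamma)$ of the $n$ classes with $e(\gamma)=3$ add up to
  $W+A$. By \eqref{eq:psi}, those of the $N-n+2$ classes with $e(\gamma)=4$ add up to
  $2W+A'-mn$. Proposition~\ref{prop:formula} gives
  \begin{align*}
    h^*_3&=W+A,\\
    h^*_4&=mn-(W+A)+(2W+A'-mn)=W+A'-A,\\
    h^*_5&=m(N-n+2)-(2W+A'-mn)+(3N-3)W=(N+2)m+(3N-5)W-A',\\
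    h^*_6&=(3N-3)(m-W),\qquad h^*_{13}=4NW,\qquad h^*_{14}=4N(m-W).
  \end{align*}
  The divisor $n$ has cancelled, and the result is \eqref{eq:poly}.
\end{proof}

\subsection{Recovering divisors}

\begin{proof}[Proof of Theorem~\ref{thm:div}(2)]
  Let $P$ be a lattice polytope with $h^*_P=h_{N,L,\Delta}$. By
  Proposition~\ref{prop:structure}, it is a refined Lawrence prism whose lengths add up to
  $m$. Each $h_\gamma$ is supported either in degrees at most $6$ or in degrees $13$ and $14$.
  Let $G\subseteq\Gamma$ consist of the classes of the first kind. By \eqref{eq:subadd}, the
  set $G$ is closed under addition, so it is a subgroup.

  In \eqref{eq:poly}, the coefficients in degrees at most $6$ add up to $4Nm$, and so do the
  other two. Hence $|G|=4N$ and $|\Gamma|=8N$.

  If $\gamma\notin G$ and $0<a(\gamma)<m$, then $a(\gamma)$ is the coefficient of $t^{13}$ in
  $h_\gamma$. It follows that
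  \[
    \sum_{\gamma\in\Gamma\setminus G}\min(a(\gamma),m-a(\gamma))\le h^*_{13}=4NW .
  \]
  Lemma~\ref{lem:average} gives $a(\gamma)\le7W+8\le8W$ for all $\gamma\in\Gamma$. As
  $NW=6m\Delta$, we get
  \begin{equation}\label{eq:suma}
    0\le\sum_{\gamma\in G}a(\gamma)\le192\,m\Delta .
  \end{equation}

  We compute $\sum_{k\le6}kh^*_k$ in two ways, from \eqref{eq:class} and from
  \eqref{eq:poly}:
  \[
    \sum_{\gamma\in G}\big(m(e(\gamma)+1)-a(\gamma)\big)=(23N-7)m-A'-A-1-3NW .
  \]
  Dividing by $m$ yields
  \[
    \sum_{\gamma\in G}e(\gamma)=19N-L+\varepsilon,\qquad\text{where}\quad
    \varepsilon=-7-20\Delta-\frac{A+1}{m}+\frac1m\sum_{\gamma\in G}a(\gamma).
  \]
  Here $\varepsilon$ is an integer. By \eqref{eq:suma} and $A+1<m$, we have
  $|\varepsilon|\le172\Delta$.

  Let $D_i$ be the order of the kernel of $\beta_i$ on $G$. It divides $4N$. On $G$, the
  function $\beta_i$ takes each multiple of $D_i/(4N)$ in $[0,1)$ exactly $D_i$ times. So its
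  sum over $G$ is $(4N-D_i)/2$, and
  \begin{equation}\label{eq:kernels}
    \sum_{i=1}^d(4N-D_i)=2\sum_{\gamma\in G}e(\gamma)=38N-2L+2\varepsilon .
  \end{equation}
  Since $e(\gamma)\le6$ on $G$, this sum is at most $48N$. Each nonzero term on the left is at
  least $2N$, so at most $24$ of the $D_i$ differ from $4N$. By \eqref{eq:kernels}, their sum is
  congruent to $2L-2\varepsilon$ modulo $N$. Take $\rho=-2\varepsilon$.
\end{proof}

\subsection{Multiplying coefficients}

The idea is to force $a$ to be constant on the cosets of a subgroup. A coefficient of the
$h^*$-polynomial is then a value of $a$ times a number of classes.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
  Put
  \begin{align*}
    K_j&=3(r+j)\quad(1\le j\le r),& R&=K_1+\dots+K_r+3,\\
    u_j&=2(r+2+j)\quad(0\le j\le r),& E_j&=3u_jR\quad(0\le j\le r),
  \end{align*}
  and let $l=\sum_{j=1}^rK_j+3R+\sum_{j=0}^rE_j$. Fix $d\ge2l+1$. For $u\in\Z_{\ge0}$, we call
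  the interval $[3uR,(3u+1)R]$ the \emph{$u$-th window}. Given $h\in\R^{d+1}$, put $m=h_1+1$.
  Let $V_u$ be the sum of the $h_k$ over all $k$ in the $u$-th window, and let $S_u$ be the sum
  over those $k$ in this window that are divisible by $3$. Define $Q$ by the following linear
  conditions.
  \begin{enumerate}
  \item[(Q1)] $h_k=0$ if $k\equiv2\pmod 3$ or if $k$ lies in no window.
  \item[(Q2)] $m\ge9$ and $S_0\le m-1$.
  \item[(Q3)] $V_1=V_0$, $S_1=0$ and $V_2=0$.
  \item[(Q4)] For $0\le j\le r$: $V_{u_j}=V_0$, $h_{E_j}+h_{E_j+1}=m$ and
    $1\le h_{E_j}\le m-1$.
  \item[(Q5)] $h_{E_0}=2$ and $S_{u_0}=2S_0$.
  \item[(Q6)] For $1\le j\le r$: $h_{K_j}\ge1$ and
    $h_{E_j+K_j}+h_{E_j+K_j+1}=h_{K_j}+h_{K_j+1}$.
  \end{enumerate}

  Let $h\in\Hm_d\cap Q$. In Steps 1--4 we show that $h_{E_j+K_j}=h_{E_j}h_{K_j}$. By (Q1), (Q2)
  and Proposition~\ref{prop:structure}, the vector $h$ belongs to a refined Lawrence prism. By
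  (Q1), each $h_\gamma$ is supported in a single window, and in a set $\{k,k+1\}$ with $3\mid k$.
  We then say that $\gamma$ lies \emph{at $k$}. There are $(h_k+h_{k+1})/m$ classes at $k$. Such
  a class contributes $a(\gamma)$ to $h_k$ if $0<a(\gamma)<m$, and it contributes $0$ or $m$
  otherwise.

  \emph{Step 1: Windows are unions of cosets.} Let $G_u$ be the set of classes in the $u$-th
  window, so that $|G_u|=V_u/m$, and put $G=G_0$. By \eqref{eq:subadd}, adding an element of $G$
  raises $\mu$ by at most $R$. So it never moves a class to a later window. Hence $G$ is a
  subgroup. Applying the same observation to inverses shows that each $G_u$ is a union of cosets
  of $G$. By (Q3) and (Q4), the sets $G_1$ and $G_{u_j}$ are single cosets.

  A sum of two elements of $G'=G\cup G_1$ has $\mu\le8R$, and $G_2$ is empty. So $G'$ is a
  subgroup, and $[G':G]=2$.

  \emph{Step 2: If $m_i>0$, then $\beta_i$ vanishes on $G$.} As $S_1=0$, we have
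  $a(\gamma)\in\{0,m\}$ on $G_1$. Lemma~\ref{lem:average} with $\lambda=0$ gives
  $a(\gamma)\le8<m$, so $a(\gamma)=0$ on $G_1$. This means $\nu(\gamma)<\theta(\gamma)$. Since
  $G_1=-G_1$, every $\gamma\in G_1$ satisfies
  \[
    \sum_{i\,:\,\beta_i(\gamma)\ne0}m_i=\nu(\gamma)+\nu(-\gamma)
    <\theta(\gamma)+\theta(-\gamma)\le1 .
  \]
  So each $\beta_i$ with $m_i>0$ vanishes on $G_1$, and hence on $G=G_1-G_1$. In particular,
  $\nu$ is constant on each coset of $G$.

  \emph{Step 3: $\theta$ vanishes on $G$.} Let $H=\{\gamma\in G:\theta(\gamma)=0\}$. By Step~2,
  we have $a=1$ on $H$ and $a=0$ on $G\setminus H$. Since $S_0<m$, this gives $S_0=|H|$.

  By (Q4), there is exactly one class $\gamma_j$ at $E_j$, and $a(\gamma_j)=h_{E_j}$. In
  particular $a(\gamma_0)=2$, so $1\le\nu(\gamma_0)<3$. Therefore $1\le a\le3$ on
  $G_{u_0}=\gamma_0+G$, and $a=2$ on $\gamma_0+H$. By (Q5),
  \[
    2|H|=S_{u_0}\ge|G|+|H| .
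  \]
  Thus $H=G$.

  \emph{Step 4: The products.} By Steps~2 and~3, the function $a$ is constant on each coset of
  $G$. It equals $1$ on $G$ and $h_{E_j}$ on $G_{u_j}$. So there are $h_{K_j}$ classes at $K_j$.
  By (Q6), there are equally many at $E_j+K_j$. These lie in $G_{u_j}$, and each of them
  contributes $h_{E_j}$ to $h_{E_j+K_j}$. Hence $h_{E_j+K_j}=h_{E_j}h_{K_j}$. Both factors are
  positive by (Q4) and (Q6).

  \emph{Step 5: All products occur.} Let $x_j,y_j\in\Z_{>0}$ for $1\le j\le r$, and put $x_0=2$.
  Consider the group
  \[
    \Gamma=G\times Z\times Z_0\times\dots\times Z_r,\qquad
    G=\prod_{j=1}^r\Z/(y_j+1)\Z,
  \]
  where $Z,Z_0,\dots,Z_r$ have order two. For each cyclic factor choose a faithful character,
  and regard it as a character of $\Gamma$. We apply Example~\ref{ex:paired} to the following
  list of $l$ characters:
  \begin{itemize}
  \item $K_j$ copies of the character of $\Z/(y_j+1)\Z$, for $1\le j\le r$;
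  \item $3R$ copies of the character of $Z$;
  \item $E_j$ copies of the character of $Z_j$, for $0\le j\le r$.
  \end{itemize}
  One copy of the character of $Z_j$ gets the weight $x_j-1$, and all other weights are zero.
  Let $\theta$ be the character of $Z$, and let $m=9+|G|+2\sum_{j=0}^rx_j$. We obtain a polytope
  of dimension $2l+1$, and taking lattice pyramids brings it to dimension $d$.

  Each $e(\gamma)$ is divisible by $3$, so $\gamma$ lies at $e(\gamma)$. The $G$-component
  contributes at most $R-3$ to $e(\gamma)$. Hence $\gamma$ lies in the window with index
  $\delta+\sum_{j\in J}u_j$, where $\delta\in\{0,1\}$ is its $Z$-component and $J$ is the set of
  $j$ for which its $Z_j$-component is nonzero. This gives (Q1).

  The $u_j$ are even and at least $6$, and the sum of any two exceeds $u_r$. So the window with
  index $2$ is empty, while those with indices $0$, $1$ and $u_j$ each contain exactly one coset
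  of $G$. On these cosets, $a$ equals $1$, $0$ and $x_j$, respectively. The sum of any two of the
  $K_j$ exceeds $K_r$. So there is one class at $E_j$, and there are $y_j$ classes at each of
  $K_j$ and $E_j+K_j$. This gives (Q2)--(Q6) and
  $(h_{E_j},h_{K_j},h_{E_j+K_j})=(x_j,y_j,x_jy_j)$.
\end{proof}

\end{document}
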